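\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=3pt,itemsep=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{example}{Example}

\newcommand{\wpr}{\succcurlyeq}
\newcommand{\wle}{\preccurlyeq}
\newcommand{\CM}{\mathcal M}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\II}{\mathrm{II}}

\title{Completeness and Transitivity from Consistency\\ along Segments of a Mixture Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Galaabaatar-Khan-Uyan{\i}k (2019) prove that a non-trivial, reflexive, mixture-continuous and Archimedean relation with transitive indifference is complete and transitive as soon as it is semi-transitive. We show that semi-transitivity is needed only within each segment, and that it can be replaced by four axioms comparing two alternatives with their own mixtures. The result is exact: we determine every combination of Sen's four transitivity conditions and their collinear restrictions that forces completeness or transitivity. We also show that convexity, or merely uncertainty aversion, can take the place of semi-transitivity. The results rest on a local-to-global theorem for paths, which fails if paths are replaced by arbitrary connected sets.

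\medskip
\noindent{\it Journal of Economic Literature} Classification Numbers: C00, D01, D81

\tableofcontents

\section{Introduction}

Galaabaatar-Khan-Uyan{\i}k (2019), henceforth GKU, bring to the mixture sets of Herstein-Milnor (1953) a line of inquiry that starts with Eilenberg (1941), Sonnenschein (1965) and Schmeidler (1971), and that Khan-Uyan{\i}k (2021) call the Eilenberg-Sonnenschein (ES) program. Its theme is that continuity turns a little consistency into full rationality. The main theorem of GKU states that a non-trivial, reflexive, mixture-continuous and Archimedean relation on a generalized mixture set is complete and transitive under two consistency conditions. One is transitivity of indifference. The other is semi-transitivity: in any strict comparison, an alternative may be replaced by one indifferent to it.\footnote{Results of GKU are numbered as in arXiv:1810.02454.}

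This theorem generalizes those of Dubra (2011), Karni-Safra (2015) and McCarthy-Mikkola (2018), and it has been extended in its turn. Khan-Uyan{\i}k (2020) replace the segments of a mixture set by arbitrary connected parameter spaces. They also allow a pair of relations in place of one, as do Giarlotta-Watson (2020). For a single relation, these extensions continue to ask for semi-transitivity on all triples. The question of this paper is how much of that requirement is needed.

Our first theorem shows that it is needed only for triples on a common segment. Nothing is assumed about how the rankings of different segments fit together, except that indifference is transitive and the relation is continuous. Even within a segment, only part of semi-transitivity is required. As a corollary, a convex relation with transitive indifference is complete and transitive under the same non-triviality and continuity assumptions; GKU reach this conclusion by assuming linearity or completeness.

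One would like to go further, by discarding semi-transitivity altogether or by confining transitivity of indifference to segments as well. Our second theorem shows that both are impossible and locates the boundary. It takes the four conditions into which Sen (1969) splits transitivity, together with their twelve collinear restrictions, and lists exactly which families of these sixteen axioms suffice. Our third theorem is the source of the positive results. It needs no mixture operation, only that any two alternatives be joined by some path on which the relation is semi-transitive. Unlike its antecedents, it is not a consequence of connectedness alone.

\section{Notational and Conceptual Preliminaries}

Let $\wpr$ be a binary relation on a set $X$, with asymmetric part $\succ$ and symmetric part $\sim$. Write $x\bowtie y$ if neither $x\wpr y$ nor $y\wpr x$. Exactly one of $\succ,\prec,\sim,\bowtie$ holds between $x$ and $y$; we call it the {\it type} of $(x,y)$ and denote it by $s(x,y)$. The relation is {\it complete} if $\bowtie$ is empty and {\it non-trivial} if $\succ$ is not. It is transitive if and only if it satisfies Sen's four conditions:
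\[
\begin{array}{llll}
\PP: & x\succ y\succ z\Rightarrow x\succ z,\qquad & \PI: & x\succ y\sim z\Rightarrow x\succ z,\\
\IP: & x\sim y\succ z\Rightarrow x\succ z, & \II: & x\sim y\sim z\Rightarrow x\sim z.
\end{array}
\]
It is {\it semi-transitive} if it satisfies $\PI$ and $\IP$. Under $\II$, semi-transitivity on a subset $Y$ says that $s(w,c)=s(w,c')$ for all $w,c,c'\in Y$ with $c\sim c'$. We call $x$ and $y$ {\it interchangeable}, and write $x\equiv y$, if $s(x,z)=s(y,z)$ for all $z\in X$.

\begin{definition}[Fishburn 1982a; GKU]
Let $\wpr$ be a reflexive relation on $\CM$ satisfying $\II$. Then $\CM$ is a {\it generalized mixture set} (induced by $\sim$) if an element $x\lambda y\in\CM$ is assigned to all $x,y\in\CM$ and $\lambda\in[0,1]$ so that
\[
\begin{array}{ll}
\text{(M1) } x1y\sim x, & \text{(M2) } x\mu y\sim y(1-\mu)x,\\
\text{(M3) } (x\mu y)\lambda y\sim x(\lambda\mu)y,\quad & \text{(M4) } (x\lambda y)\mu(x\beta y)\sim x(\mu\lambda+(1-\mu)\beta)y.
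\end{array}
\]
A {\it mixture set} is a set with an operation for which M1--M4 hold with $=$ in place of $\sim$. The relation {\it respects reduction} if they hold with $\equiv$ in place of $\sim$.
\end{definition}

Every relation on a mixture set respects reduction, and so does every semi-transitive relation on a generalized mixture set. A reader interested only in mixture sets can therefore ignore this condition.

\begin{definition}
The relation $\wpr$ is
\begin{enumerate}[(i)]
\item {\it mixture-continuous} if $\{\lambda\mid x\lambda y\wpr z\}$ and $\{\lambda\mid x\lambda y\wle z\}$ are closed for all $x,y,z$;
\item {\it Archimedean} if, whenever $x\succ y$, each $z\bowtie y$ admits $\lambda\in(0,1)$ with $x\lambda z\succ y$, and each $w\bowtie x$ admits $\delta\in(0,1)$ with $x\succ y\delta w$.\footnote{This is GKU's weak form of the axiom, with its two clauses imposed separately, as in their proofs. The separation matters. If the clauses were imposed only when both $z$ and $w$ exist, the incomplete preorder on $[-1,1]$ given by $x\wpr y\Leftrightarrow (xy\geq0$ and $|x|\geq|y|)$ would satisfy (i) and (ii).}
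\end{enumerate}
\end{definition}

\begin{definition}
The {\it segment} spanned by $x$ and $y$ is $\{x,y\}\cup\{x\lambda y\mid\lambda\in[0,1]\}$. For $\mathrm C\in\{\PP,\PI,\IP,\II\}$ and $k\in\{1,2,3\}$, the {\it collinear condition} $\mathrm C_k$ is the restriction of $\mathrm C$ to the triples $(x,y,z)$ whose $k$-th member is a mixture of the other two.
\end{definition}

We close the section with a notion that needs no mixture operation.

\begin{definition}
A {\it path} from $x$ to $y$ is a map $p:[0,1]\to X$ with $p(0)=x$ and $p(1)=y$ such that, for every $z\in X$, the sets $\{t\mid p(t)\wpr z\}$ and $\{t\mid p(t)\wle z\}$ are closed, and the sets $\{t\mid p(t)\succ z\}$ and $\{t\mid p(t)\prec z\}$ are open in $[0,1]$. The path is {\it consistent} if $\wpr$ is semi-transitive on its image.
\end{definition}

The following is part of GKU's Proposition 1, with respect for reduction in place of semi-transitivity.

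\begin{proposition}\label{prop:path}
If a mixture-continuous and Archimedean relation on a generalized mixture set respects reduction, then $\lambda\mapsto x\lambda y$ is a path for all $x,y$.
\end{proposition}

\section{The Results: Presentation and Discussion}

We begin with the strengthening of GKU's Theorem 1.

\begin{theorem}\label{thm:main}
Let $\wpr$ be a non-trivial, reflexive, mixture-continuous and Archimedean relation with a transitive symmetric part on a generalized mixture set. The following are equivalent.
\begin{enumerate}[\normalfont(a)]
\item $\wpr$ is complete and transitive.
\item $\wpr$ respects reduction and is semi-transitive on every segment.
\item $\wpr$ respects reduction and satisfies $\PI_1$, $\IP_3$, at least one of $\PI_3,\IP_1$, and at least one of $\PP_2,\PI_2,\IP_2$.
\end{enumerate}
\end{theorem}

A semi-transitive relation satisfies (b), so GKU's theorem is a special case. On a mixture set, (c) shows for instance that semi-transitivity can be replaced by the following four axioms, each involving two alternatives and one of their mixtures:
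\[
\begin{array}{ll}
\PI_1: & x\sim y \text{ and } x\lambda y\succ x\ \Rightarrow\ x\lambda y\succ y,\\
\IP_3: & x\sim y \text{ and } x\succ x\lambda y\ \Rightarrow\ y\succ x\lambda y,\\
\PI_3: & x\succ y \text{ and } x\lambda y\sim y\ \Rightarrow\ x\succ x\lambda y,\\
\PP_2: & x\succ x\lambda y\succ y\ \Rightarrow\ x\succ y.
\end{array}
\]

\begin{observation}
Without continuity, (b) is strictly weaker than semi-transitivity, even for complete relations satisfying $\II$. On $\mathbb R^2$, rank two points by their first coordinate, but reverse the ranking when their second coordinates agree. This relation satisfies $\II$ and is transitive on every line, yet $(1,0)\sim(1,1)\succ(0,0)\succ(1,0)$.
\end{observation}

A one-sided attitude toward mixing also suffices.

\begin{corollary}\label{cor:convex}
Let $\wpr$ be as in Theorem \ref{thm:main}, and let it respect reduction. It is complete and transitive if either of the following holds:
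\begin{enumerate}[\normalfont(a)]
\item $x\sim y$ implies $x\lambda y\wpr x$ for all $\lambda$;
\item $x\sim y$ implies $x\lambda y\wle x$ for all $\lambda$.
\end{enumerate}
In particular, this is so if $\wpr$ is convex or concave.
\end{corollary}

Our second theorem shows that the list in Theorem \ref{thm:main}(c) is exact.

\begin{theorem}\label{thm:exact}
Let $\mathcal F$ be any subfamily of the sixteen axioms consisting of $\PP,\PI,\IP,\II$ and the twelve collinear conditions. Let $\mathcal R$ be the class of non-trivial, reflexive, mixture-continuous and Archimedean relations on mixture sets that satisfy $\mathcal F$. The following are equivalent.
\begin{enumerate}[\normalfont(a)]
\item Every relation in $\mathcal R$ is complete.
\item Every relation in $\mathcal R$ is transitive.
\item $\mathcal F$ contains $\II$ and has a member in each of the four sets
\[
\{\PI,\PI_1\},\quad \{\IP,\IP_3\},\quad \{\PI,\IP,\PI_3,\IP_1\},\quad \{\PP,\PI,\IP,\PP_2,\PI_2,\IP_2\}.
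\]
\end{enumerate}
\end{theorem}

Thus $\II$ is the one axiom that has to be imposed beyond segments. Neither continuity assumption can be confined to segments either (Example \ref{ex:cont}), and respect for reduction cannot be omitted from Theorem \ref{thm:main} (Example \ref{ex:red}).

We end with the local-to-global principle behind these results.

\begin{theorem}\label{thm:path}
Let $\wpr$ be a non-trivial and reflexive relation with a transitive symmetric part on an arbitrary set $X$. If any two points of $X$ are joined by a consistent path, then $\wpr$ is complete and transitive.
\end{theorem}

The paths need not be related to one another in any way. On a topological space, if $\wpr$ has closed sections and $\succ$ has open sections, then every continuous curve is a path, and it is enough to find one consistent curve for each pair of points.

\section{Implications for the Antecedent Literature}

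The closest antecedent of Theorem \ref{thm:path} is Corollary 1 of Khan-Uyan{\i}k (2020). It joins each pair of points by a map from an arbitrary connected space, with the continuity properties of a path, and it assumes $\II$ and semi-transitivity on all of $X$. When the parameter spaces are intervals, as they are in mixture sets and can be taken to be in path-connected spaces, Theorem \ref{thm:path} requires semi-transitivity only on each image. In the same way it strengthens, for path-connected spaces, the forward direction of Khan-Uyan{\i}k (2021, Theorem 2(e)). It does not cover general connected spaces, and Example \ref{ex:conn} shows that it cannot: with arbitrary connected parameter spaces the statement is false. We do not treat pairs of relations or disconnected spaces.

The question of when transitive indifference implies transitivity goes back, for complete relations, to Sonnenschein (1965). GKU give two answers on mixture sets. Their Corollary 2 assumes linearity, and their Corollary 3 assumes completeness together with convexity or concavity. Corollary \ref{cor:convex} contains both, and shows that the completeness assumed in the second is hidden in the other hypotheses for any non-trivial reflexive relation. Uyanik-Khan (2022) and Ghosh-Khan-Uyanik (2023) use convexity for a complementary purpose, namely to weaken the continuity assumptions.

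Condition (a) of Corollary \ref{cor:convex} is the uncertainty aversion axiom of Gilboa-Schmeidler (1989). Consider any system of axioms on a mixture set that includes weak order, non-triviality, mixture-continuity and uncertainty aversion, such as that of Maccheroni-Marinacci-Rustichini (2006). Replacing weak order by reflexivity, $\II$ and the Archimedean property gives an equivalent system, since every complete relation is Archimedean in the sense used here. No form of independence is involved in this replacement.

Finally, consider the preferences of Fishburn (1982b), for which $x\wpr y$ if and only if $\psi(x,y)\geq0$, with $\psi$ skew-symmetric and bilinear. They may have cycles, although the identity $\psi(x\lambda y,x\mu y)=(\lambda-\mu)\psi(x,y)$ makes them transitive on every segment; see Fishburn (1983) for the transitive case. Theorem \ref{thm:main} shows that what such models give up does not depend on bilinearity. On a mixture set, every mixture-continuous and Archimedean relation that is reflexive, transitive on segments, and has a strict cycle must have intransitive indifference.

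\section{Proofs of the Results}

The proofs follow the order of the statements. That of Theorem \ref{thm:path}, which comes last, uses none of the earlier ones.

Throughout this section, $\sim$ is an equivalence relation. A path $p$ {\it meets} $z$ at $t$ if $p(t)\sim z$; the set of such $t$ is closed. The reversal of a path and its restriction to a non-degenerate closed subinterval, suitably reparametrized, are paths, and they are consistent if the original is. The sets on which $s(p(t),z)$ equals $\succ$, $\prec$ and $\bowtie$ are open and disjoint. Hence
\begin{equation}\label{eq:slide}
\text{if $p$ does not meet $z$ on an interval $J$, then $s(p(t),z)$ is constant on $J$.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:path}]
The argument is that of GKU. Let $p(\lambda)=x\lambda y$ and $p(\lambda_0)\succ z$. By mixture-continuity, $p(\lambda)\not\wle z$ on an interval $N$ that is a neighborhood of $\lambda_0$. Suppose $p(\beta)\bowtie z$ for some $\beta\in N$. Among the parameters between $\lambda_0$ and $\beta$ at which $p\wpr z$, let $\delta$ be the one closest to $\beta$. Then $p(\delta)\succ z$, and $p\bowtie z$ strictly between $\delta$ and $\beta$. The Archimedean property gives $\gamma\in(0,1)$ with $p(\delta)\gamma p(\beta)\succ z$. This point is interchangeable with $p(\gamma\delta+(1-\gamma)\beta)$, a contradiction. So $p\succ z$ on $N$. The case $p(\lambda_0)\prec z$ is dual.
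\end{proof}

The next lemma identifies the ways in which a single path can be inconsistent.

\begin{lemma}\label{lem:four}
Let $p$ be a path such that
\begin{equation}\label{eq:inner}
s(p(t'),p(t))=s(p(t'),p(t''))\quad\text{whenever } t<t'<t''\text{ and }p(t)\sim p(t'').
\end{equation}
If $p$ is not consistent, there are $t_1<t_2<t_3<t_4$ whose images $a,b,a',b'$ satisfy
\begin{equation}\label{eq:four}
a\sim a',\quad b\sim b',\quad a\nsim b,\quad s(a,b)=s(a',b)=s(a',b')\neq s(a,b').
\end{equation}
\end{lemma}

\begin{proof}
Note that \eqref{eq:inner} and the conclusion are both invariant under reversal of $p$. Choose $a=p(t_1)$, $b=p(t_2)$ and $b'=p(t_4)$ with $b\sim b'$ and $s(a,b)\neq s(a,b')$. By $\II$, $a\nsim b$, so the three parameters are distinct. By \eqref{eq:inner}, $t_1$ is not between $t_2$ and $t_4$. After reversing and relabeling if necessary, $t_1<t_2<t_4$. By \eqref{eq:slide}, $a'=p(t_3)\sim a$ for some $t_3\in(t_2,t_4)$. Applying \eqref{eq:inner} to $t_1,t_2,t_3$ and to $t_2,t_3,t_4$ gives the two equalities.
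\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are immediate. Assume (c), fix $x,y$, and let $p(\lambda)=x\lambda y$. This is a path by Proposition \ref{prop:path}, and $p(1)\equiv x$ and $p(0)\equiv y$ by M1 and M2. Replacing a point by an interchangeable one alters no type. So if $p$ is consistent, then $x$ and $y$ are joined by a consistent path, and Theorem \ref{thm:path} yields (a).

It remains to show that $p$ is consistent. If $t<t'<t''$, then M4 makes $p(t')$ interchangeable with a mixture of $p(t)$ and $p(t'')$, taken in either order. Hence $\mathrm C_k$ applies to every triple on $p$ whose $k$-th member has the middle parameter. In particular, $\PI_1$, $\IP_3$ and $\II$ give \eqref{eq:inner}. Suppose $p$ is not consistent, and take $a,b,a',b'$ as in Lemma \ref{lem:four}.

Suppose $a\succ b'$. Then $\PI_3$ applied to $a\succ b'\sim b$ gives $a\succ b$, and $\IP_1$ applied to $a'\sim a\succ b'$ gives $a'\succ b'$. One of these two axioms holds, and either conclusion contradicts \eqref{eq:four}. Reversing $p$ excludes $b'\succ a$ as well. Therefore $a\bowtie b'$, and the common type in \eqref{eq:four} is strict. Reversing $p$ if necessary, assume that it is $\succ$.

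Now $\PI_2$ applied to $a\succ b\sim b'$ would give $a\succ b'$, and so would $\IP_2$ applied to $a\sim a'\succ b'$. So $\PP_2$ holds. Let $t^*<t_3$ be the last parameter in $[t_2,t_3]$ at which $p$ meets $b$. By \eqref{eq:slide}, $p(t)\succ b'$ for $t\in(t^*,t_3]$. By \eqref{eq:inner} for $t^*,t_3,t_4$ we have $a'\succ p(t^*)$, and then \eqref{eq:inner} for $t_1,t^*,t_3$ gives $a\succ p(t^*)$. Thus $a\succ p(t)\succ b'$ for $t$ slightly above $t^*$, and $\PP_2$ gives $a\succ b'$. This contradiction shows that $p$ is consistent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
Assume (a); the other case is dual. As in the preceding proof, it suffices to show that $p(\lambda)=x\lambda y$ is consistent. If $t<t'<t''$ and $p(t)\sim p(t'')$, then $p(t')$ is weakly preferred to both points. By $\II$, it is either indifferent to both or strictly preferred to both. So \eqref{eq:inner} holds. In a configuration \eqref{eq:four} we would have $b\succ a'$, since $b$ lies between $a$ and $a'$, and also $a'\succ b$, since $a'$ lies between $b$ and $b'$. This is impossible, so $p$ is consistent by Lemma \ref{lem:four}.
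\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Theorem \ref{thm:main} shows that (c) implies (a) and (b). If (c) fails, then $\mathcal F$ omits $\II$ or is disjoint from one of the four sets. For each of these five cases, Examples \ref{ex:V}--\ref{ex:II} give a non-trivial, reflexive, mixture-continuous and Archimedean relation that satisfies all the remaining axioms and is neither complete nor transitive.
\end{proof}

Theorem \ref{thm:path} requires two lemmas. Call a consistent path {\it ordered} if its image contains a strictly ranked pair. The first lemma is GKU's theorem for a single path. We include the short argument, which is due to Schmeidler (1971) and Khan-Uyan{\i}k (2020).

\begin{lemma}\label{lem:ord}
If $p$ is ordered, then $\wpr$ is complete and transitive on its image, and there is a continuous $g:[0,1]\to\mathbb R$ with $p(t)\wpr p(t')\Leftrightarrow g(t)\geq g(t')$.
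\end{lemma}

\begin{proof}
All points below lie in the image of $p$. If $a\succ b$, then semi-transitivity gives
\[
\{t\mid p(t)\succ b\text{ or }a\succ p(t)\}=\{t\mid p(t)\wpr b\text{ or }a\wpr p(t)\}.
\]
This set is non-empty, open and closed, so it is $[0,1]$. Thus $a\succ b$ implies that every $c$ satisfies $c\succ b$ or $a\succ c$. This gives $\PP$, and hence transitivity.

Suppose $c\bowtie d$, and fix $a\succ b$. Assume $a\succ c$; the case $c\succ b$ is dual. Then $a\succ d$, because $d\succ c$ is false. By transitivity, the open set $\{t\mid p(t)\succ c,\ p(t)\succ d\}$ equals the closed set $\{t\mid p(t)\wpr c,\ p(t)\wpr d\}$. It contains the parameters of $a$ and not those of $c$, a contradiction.

Finally, a complete and transitive relation with closed sections on a connected separable space has a continuous utility (Eilenberg 1941; Debreu 1954). Applied to the induced relation on $[0,1]$, this provides $g$.
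\end{proof}

Call $y=p(t_0)$, with $0<t_0<1$, a {\it pivot} of the ordered path $p$ if
\begin{itemize}
\item $p(0)\prec y$, and $p(t)\wle y$ for all $t\leq t_0$;
\item $p(t)\succ y$ for some $t>t_0$ arbitrarily close to $t_0$.
\end{itemize}
Every ordered path with $p(0)\prec p(1)$ has a pivot: choose $\ell$ strictly between $g(0)$ and $g(1)$, and put $t_0=\inf\{t\mid g(t)>\ell\}$. The next lemma shows that a pivot passes the ranking of its own path on to every other path leaving it.

\begin{lemma}\label{lem:pivot}
Let $y=p(t_0)$ be a pivot of $p$, and let $q$ be a path starting at $y$ that contains a point not indifferent to $y$. Then there are points $v$ on $q$ and $c$ on $p$ such that $v\sim c$ and $s(v,y)=s(c,y)\in\{\succ,\prec\}$.
\end{lemma}

\begin{proof}
Put $a=p(0)$. We may shorten $q$ so that it does not meet $a$ and $q(1)\nsim y$. Indeed, if $q$ meets $a$, stop it slightly before it first does so; otherwise stop it at any point not indifferent to $y$. Since $y\succ a$, \eqref{eq:slide} shows that $v\succ a$ for every $v$ on $q$. Applying \eqref{eq:slide} along $p$, we obtain for every such $v$:
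\begin{equation}\label{eq:up}
\text{if $p$ does not meet $v$ on $[0,t_0]$, then $v\succ y$.}
\end{equation}

Suppose first that some $v$ on $q$ is indifferent to a point $c\succ y$ on $p$. The points of $p([0,t_0])$ are strictly worse than $c$ by Lemma \ref{lem:ord}, so none is indifferent to $v$. By \eqref{eq:up}, $v\succ y$, as required.

Suppose instead that $q$ meets no point $c\succ y$ on $p$, and put $v=q(1)$. As $y\nsim v$, the path $p$ does not meet $v$ on some interval $[t_0,t_0+\varepsilon]$. Choose $b\succ y$ in the image of this interval. Then \eqref{eq:slide} along $p$ gives $s(y,v)=s(b,v)$. Since $q$ does not meet $b$, \eqref{eq:slide} along $q$ gives $s(b,v)=s(b,y)$. Hence $y\succ v$. By \eqref{eq:up}, $v\sim c$ for some $c\in p([0,t_0])$. We have $c\wle y$ and $c\nsim y$, so $c\prec y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
We establish three claims. Together with $\II$, they give the theorem.

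\begin{claim}\label{cl:complete}
$\wpr$ is complete.
\end{claim}

Let $y$ be a pivot of some ordered path. One exists, because $\wpr$ is non-trivial and a consistent path joining a strictly ranked pair is ordered. By Lemma \ref{lem:pivot}, every consistent path that starts at $y$ and leaves the indifference class of $y$ is ordered. By Lemma \ref{lem:ord}, it follows that {\it every pivot is comparable with every point of $X$}.

Suppose $u\bowtie v$, and let $q$ be a consistent path from $u$ to $y$. Since $y$ is comparable with $v$, \eqref{eq:slide} shows that $q$ meets $v$. Let $t_1>0$ be the first parameter at which it does so. As $q(t_1)\nsim u$, the image of $q$ is not contained in a single indifference class. So the reversal of $q$, and hence $q$, is ordered. Choose $t_2<t_1$ with $q(t_2)\nsim u$. The restriction of $q$ to $[0,t_2]$ has strictly ranked ends, so either it or its reversal has a pivot $y'$. This restriction does not meet $v$, and \eqref{eq:slide} gives $y'\bowtie v$. This contradicts the comparability of pivots and proves Claim \ref{cl:complete}.

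\begin{claim}\label{cl:semi}
$\wpr$ is semi-transitive.
\end{claim}

Suppose not. By completeness and $\II$, there are $z\sim z'$ such that
\[
Z=\{w\in X\mid z'\succ w\succ z\}
\]
is non-empty. Let $r$ be a consistent path from $z$ to $z'$. By \eqref{eq:slide}, $r$ meets every point of $Z$. In particular it leaves the class of $z$, and so it is ordered by completeness. Let $g$ be a utility for $r$ as in Lemma \ref{lem:ord}, with $g(0)=0$. For each $w$ that $r$ meets, put $\varphi(w)=g(t)$, where $r(t)\sim w$. By $\II$, $\varphi$ is well defined, and $\varphi(w)=\varphi(w')$ if and only if $w\sim w'$. Also $\varphi(z)=0$.

{\it Step 1: Exit paths.} Call a consistent path $q$ an {\it exit path} if $q([0,1))\subseteq Z$ and $q(1)\sim z$. From each $y\in Z$ there start an exit path with $y\succ q(1)$ and an exit path with $q(1)\succ y$. To see this, take a consistent path from $y$ to $z$, respectively to $z'$, and stop it when it first meets $z$. Until then it meets neither $z$ nor $z'$, so it stays in $Z$ by \eqref{eq:slide}. Semi-transitivity on the unstopped path turns $y\succ z$ into $y\succ q(1)$, and $z'\succ y$ into $q(1)\succ y$.

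{\it Step 2: If $q$ is an exit path, then $\varphi\circ q$ is continuous on $[0,1]$.} Fix $t_0\in[0,1]$ and $\varepsilon>0$. Choose $0=\tau_0<\dots<\tau_n=1$ so that $g$ varies by less than $\varepsilon$ on each cell $[\tau_{i-1},\tau_i]$. There is a neighborhood $N$ of $t_0$, not containing $1$ unless $t_0=1$, such that
\[
s(q(t),r(\tau_i))=s(q(t_0),r(\tau_i))\quad\text{for all $t\in N$ and all $i$ with $r(\tau_i)\nsim q(t_0)$.}
\]
Let $t\in N\setminus\{t_0\}$. Then $q(t)\in Z$, so $s(q(t),r(\cdot))$ differs at $0$ and $1$, and therefore at the two ends of some cell. By \eqref{eq:slide}, $r$ meets $q(t)$ on that cell. It also meets $q(t_0)$ there. Otherwise $s(q(t_0),r(\cdot))$ would take the same value, different from $\sim$, at both ends of the cell, and then so would $s(q(t),r(\cdot))$. Hence $|\varphi(q(t))-\varphi(q(t_0))|<\varepsilon$.

{\it Step 3: Orientation.} An exit path $q$ leaves the class of $q(0)$, so it is ordered and has a continuous utility $h$. The functions $h$ and $\varphi\circ q$ have the same level sets. Thus $\varphi\circ q=k\circ h$ for an injective function $k$ on the interval $h([0,1])$. By compactness $h$ is a quotient map onto this interval, so Step 2 makes $k$ continuous, and therefore strictly monotone.\footnote{This is an instance of Eilenberg's (1941) observation that a continuous order on a connected space is unique up to reversal.} So there is $e(q)\in\{-1,1\}$ such that
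\begin{equation}\label{eq:orient}
v\succ v'\iff e(q)\big(\varphi(v)-\varphi(v')\big)>0\qquad\text{for all $v,v'$ on $q$.}
\end{equation}

{\it Step 4: The contradiction.} Take an exit path $q_1$ with $q_1(0)\succ q_1(1)$, and let $y$ be a pivot of its reversal. Then $y\in Z$ and $y\succ q_1(1)$, so $e(q_1)\varphi(y)>0$ by \eqref{eq:orient}. Take an exit path $q_2$ from $y$ with $q_2(1)\succ y$. Then $e(q_2)\varphi(y)<0$, and so $e(q_1)\neq e(q_2)$. On the other hand, Lemma \ref{lem:pivot} provides $v$ on $q_2$ and $c$ on $q_1$ with $\varphi(v)=\varphi(c)$ and $s(v,y)=s(c,y)\in\{\succ,\prec\}$. By \eqref{eq:orient}, this forces $e(q_1)=e(q_2)$. Claim \ref{cl:semi} is proved.

\begin{claim}
$\succ$ is transitive.
\end{claim}

Let $x\succ y\succ z$. By \eqref{eq:slide}, a consistent path from $x$ to $z$ contains a point $y'\sim y$. Claim \ref{cl:semi} gives $x\succ y'\succ z$. The path is therefore ordered, and Lemma \ref{lem:ord} gives $x\succ z$.
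\end{proof}

\section{An Appendix of Examples}

The first four examples complete the proof of Theorem \ref{thm:exact}. Each is a non-trivial, reflexive relation on a convex set, with closed weak sections and open strict sections. Each is therefore mixture-continuous and Archimedean. Recall that of three distinct points on a line, only one is a mixture of the other two.

\begin{example}[Only $\IP$ and $\IP_3$ fail]\label{ex:V}
On $[-1,1]$, let $x\wpr y$ if $|x|=|y|$ or $x\geq|y|$. Then $x\sim y$ means $|x|=|y|$, and $x\succ y$ means $x>|y|$. So $\PP$, $\PI$ and $\II$ hold. If $x\sim y\succ z$ with $x\neq y$, then $x=-y<z<y$. Hence $\IP_1$ and $\IP_2$ hold. But $-1\sim1\succ0$ and $-1\bowtie0$. For the inverse relation, only $\PI$ and $\PI_1$ fail.
\end{example}

The next two examples use the function $f$ on $[0,3]$ that equals $t$ on $[0,1]$, $2-t$ on $[1,2]$, and $t-2$ on $[2,3]$. If $x-z=2$, then $f(x)=f(z)$. If $x-z>2$, then $f(x)>f(z)$, and every $y$ with $f(z)\leq f(y)\leq f(x)$ lies in $[z,x]$. In both examples $x\sim y$ means $f(x)=f(y)$, so $\II$ holds.

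\begin{example}[Only $\PI$, $\IP$, $\PI_3$ and $\IP_1$ fail]
Let $x\wpr y$ if $f(x)=f(y)$ or $x-y\geq2$. Then $x\succ y$ means $x-y>2$, and $\PP$ holds vacuously. If $x\succ y\sim z$ with $z\neq y$, then $z$ is strictly between $x$ and $y$. If $x\sim y\succ z$ with $x\neq y$, then $x$ is strictly between $y$ and $z$. So no collinear condition other than $\PI_3$ and $\IP_1$ can fail. But $1\sim3\succ0$ and $1\bowtie0$.
\end{example}

\begin{example}[Only $\PP$, $\PI$, $\IP$, $\PP_2$, $\PI_2$ and $\IP_2$ fail]
Let $x\wpr y$ if $f(x)\geq f(y)$ and $x-y\leq2$. Then $x\succ y$ means $f(x)>f(y)$ and $x-y<2$. A triple satisfying the premise of $\PP$, $\PI$ or $\IP$ has $f(x)\geq f(y)\geq f(z)$ and $f(x)>f(z)$. The conclusion can fail only if $x-z>2$, and then $y$ is strictly between $x$ and $z$. So all conditions with subscript $1$ or $3$ hold. But $3\sim1\succ0$ and $3\bowtie0$.
\end{example}

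\begin{example}[Only $\II$ fails]\label{ex:II}
Let $X=[0,1]\times[-1,1]$, $T=[0,1]\times\{0\}$ and $K=\{x\in X\mid x_2\leq0\}$. If $x$ and $y$ are not both in $K$, let $x\wpr y$ when $x_2\geq y_2$. If both are in $K$, let $x\sim y$ when some line through both points meets $T$, and let $x\bowtie y$ otherwise.

For $y\in K$, the points indifferent to $y$ form a closed set containing $T$. This set is $K$ if $y\in T$, and otherwise it is the intersection of $K$ with a closed double cone. Hence the weak sections are closed. The function $\max\{x_2,0\}$ represents $\succ$ and is constant on indifferent pairs. So the strict sections are open, and $\PP$, $\PI$ and $\IP$ hold. On any line, either all points of $K$ are indifferent or no two distinct ones are, so $\II_1,\II_2,\II_3$ hold. But $(0,-1)\sim(0,0)\sim(1,-1)$ and $(0,-1)\bowtie(1,-1)$.
\end{example}

The following two examples concern the other hypotheses of Theorem \ref{thm:main}.

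\begin{example}[Continuity cannot be confined to segments]\label{ex:cont}
On $[0,1]^2$, the coordinatewise order is transitive and mixture-continuous. The relation ``$x=y$, or $x_1>y_1$ and $x_2>y_2$'' is transitive and Archimedean. On any segment, each of them restricts either to equality or to one of the two natural orders of the segment, and so has both continuity properties there. Both are non-trivial and incomplete.
\end{example}

\begin{example}[Respect for reduction is needed]\label{ex:red}
Let $\CM=[0,1]\times\{0,1\}$, with $(a,i)\lambda(b,j)=(\lambda a+(1-\lambda)b,\min\{i,j\})$. Let $(a,i)\wpr(b,j)$ mean $a\geq b$ when $ij=0$, and $a\leq b$ when $ij=1$. Indifference is equality of first coordinates, so $\CM$ is a generalized mixture set. The relation is complete, hence Archimedean, and it is mixture-continuous. A segment either lies in $[0,1]\times\{1\}$ or contains at most one point of that set, so the relation is transitive on it. But $(1,1)\sim(1,0)\succ(0,1)\succ(1,1)$.
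\end{example}

The last example shows that connected sets cannot replace paths in Theorem \ref{thm:path}. It uses the theorem of Bockstein (1948): two disjoint open subsets of a product of second-countable spaces have disjoint projections onto some countable subproduct.

\begin{example}\label{ex:conn}
We construct a complete, intransitive relation satisfying $\II$ on a topological space, with closed weak sections and open strict sections, such that any two points lie in a connected set on which the relation is transitive.

We first build a set $X$, a function $f:X\to[0,1]$, a sign $\sigma(x,y)=\sigma(y,x)\in\{-1,1\}$ for each pair of distinct points, and a family of subsets called {\it blocks}. They will have three properties:
\begin{enumerate}[(i)]
\item every pair of points lies in a block;
\item $\sigma$ is constant on the pairs within any one block;
\item for every block $C$, every $t\in[0,1]$, every countable $E\subseteq X\setminus C$ and every $\epsilon\in\{-1,1\}^E$, some $c\in C$ has $f(c)=t$ and $\sigma(c,\cdot)=\epsilon$ on $E$.
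\end{enumerate}
Start with three points at which $f$ equals $0,\frac12,1$. Put $\sigma=-1$ on the extreme pair and $\sigma=1$ on the other two pairs. At each successor stage, first turn every pair not yet in a common block into a new two-point block. Then, for each block $C$ and each $(t,E,\epsilon)$ as in (iii) with $E$ consisting of existing points, add a new point to $C$ as (iii) prescribes. Extend $\sigma$ within each block according to (ii), and set it equal to $1$ on all remaining new pairs. These prescriptions do not conflict, since each new point enters only one block at this stage. Take unions at limit stages, and stop at the first uncountable ordinal. Every countable subset of $X$ is present at some earlier stage, so (i)--(iii) hold.

Let $x\wpr y$ if $x=y$ or $\sigma(x,y)(f(x)-f(y))\geq0$. Give $X$ the topology generated by the strict sections. The relation is complete, so its weak sections are closed. It satisfies $\II$, it is represented by $f$ or $-f$ on each block, and the three initial points form a strict cycle. It remains to show that every block $C$ is connected.

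Suppose $C$ is the disjoint union of non-empty, relatively open sets $A$ and $B$. Define
\[
\iota:C\to Y=[0,1]\times\{-1,1\}^{X\setminus C},\qquad \iota(c)=(f(c),\sigma(c,\cdot)).
\]
If a strict section at $x$ contains $c$, then $f(x)\neq f(c)$. Whether another point $c'\in C$ belongs to that section depends only on the sign of $f(c')-f(x)$ and, when $x\notin C$, on $\sigma(c',x)$. Hence each $\iota(c)$ has a basic open neighborhood $V_c$ that restricts no coordinate $x$ with $f(x)=f(c)$, and such that $\iota^{-1}(V_c)$ lies in whichever of $A,B$ contains $c$.

By (iii), $\iota(C)$ is dense in $Y$. So the open sets $\bigcup_{c\in A}V_c$ and $\bigcup_{c\in B}V_c$ are disjoint. By Bockstein's theorem, they have disjoint projections onto $[0,1]\times\{-1,1\}^E$ for some countable $E$. These projections are open, and by (iii) they cover that space. As $[0,1]$ is connected, the first projection is $[0,1]\times O$ for a non-empty, proper, open and closed set $O\subseteq\{-1,1\}^E$.

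Given $\epsilon\in O$ and $x\in E$, use (iii) to choose $c\in C$ such that $\iota(c)$ projects to $(f(x),\epsilon)$. Then $c\in A$, and $V_c$ does not restrict the coordinate $x$. So changing the sign of $\epsilon(x)$ gives another element of $O$. Thus $O$ is invariant under finitely many changes of sign, and is therefore dense. This is impossible for a closed proper subset.
\end{example}

\section*{References}
\small
\begin{list}{}{\leftmargin=2em\itemindent=-2em\itemsep=1pt\parsep=0pt}
\item Bockstein, M. (1948): ``Un th\'eor\`eme de s\'eparabilit\'e pour les produits topologiques,'' {\it Fundamenta Mathematicae}, 35, 242--246.
\item Debreu, G. (1954): ``Representation of a preference ordering by a numerical function,'' in {\it Decision Processes}, Wiley, 159--165.
\item Dubra, J. (2011): ``Continuity and completeness under risk,'' {\it Mathematical Social Sciences}, 61, 80--81.
\item Eilenberg, S. (1941): ``Ordered topological spaces,'' {\it American Journal of Mathematics}, 63, 39--45.
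\item Fishburn, P. C. (1982a): {\it The Foundations of Expected Utility}, Reidel.
\item Fishburn, P. C. (1982b): ``Nontransitive measurable utility,'' {\it Journal of Mathematical Psychology}, 26, 31--67.
\item Fishburn, P. C. (1983): ``Transitive measurable utility,'' {\it Journal of Economic Theory}, 31, 293--317.
\item Galaabaatar, T., M. A. Khan and M. Uyan{\i}k (2019): ``Completeness and transitivity of preferences on mixture sets,'' {\it Mathematical Social Sciences}, 99, 49--62; arXiv:1810.02454.
\item Ghosh, A., M. A. Khan and M. Uyanik (2023): ``On continuity of separately convex preferences and correspondences,'' arXiv:2310.00531.
\item Giarlotta, A. and S. Watson (2020): ``A bi-preference interplay between transitivity and completeness: Reformulating and extending Schmeidler's theorem,'' {\it Journal of Mathematical Psychology}, 96.
\item Gilboa, I. and D. Schmeidler (1989): ``Maxmin expected utility with non-unique prior,'' {\it Journal of Mathematical Economics}, 18, 141--153.
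\item Herstein, I. N. and J. Milnor (1953): ``An axiomatic approach to measurable utility,'' {\it Econometrica}, 21, 291--297.
\item Karni, E. and Z. Safra (2015): ``Continuity, completeness, betweenness and cone-monotonicity,'' {\it Mathematical Social Sciences}, 74, 68--72.
\item Khan, M. A. and M. Uyan{\i}k (2020): ``On an extension of a theorem of Eilenberg and a characterization of topological connectedness,'' {\it Topology and its Applications}, 273; arXiv:1912.12787.
\item Khan, M. A. and M. Uyan{\i}k (2021): ``Topological connectedness and behavioral assumptions on preferences: A two-way relationship,'' {\it Economic Theory}, 71, 411--460; arXiv:1810.02004.
\item Maccheroni, F., M. Marinacci and A. Rustichini (2006): ``Ambiguity aversion, robustness, and the variational representation of preferences,'' {\it Econometrica}, 74, 1447--1498.
\item McCarthy, D. and K. Mikkola (2018): ``Continuity and completeness of strongly independent preorders,'' {\it Mathematical Social Sciences}, 93, 141--145.
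\item Schmeidler, D. (1971): ``A condition for the completeness of partial preference relations,'' {\it Econometrica}, 39, 403--404.
\item Sen, A. (1969): ``Quasi-transitivity, rational choice and collective decisions,'' {\it Review of Economic Studies}, 36, 381--393.
\item Sonnenschein, H. (1965): ``The relationship between transitive preference and the structure of the choice space,'' {\it Econometrica}, 33, 624--634.
\item Uyanik, M. and M. A. Khan (2022): ``The continuity postulate in economic theory: A deconstruction and an integration,'' {\it Journal of Mathematical Economics}, 101; arXiv:2108.11736.
\end{list}

\end{document}
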